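\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Lighthouses and Narrow Wedge Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How narrow can directional antennas be if they are to replace the omnidirectional antennas of a connected network, when two antennas communicate only if each lies in the beam of the other? Some point sets require the angle $\frac{\pi}{3}$ even with unlimited range. We show that this obstruction is confined to networks of small extent. For \emph{every} $\alpha>0$, a planar set whose unit disk graph is connected and whose Euclidean diameter is at least $C/\alpha^2$ can be connected by antennas of angle $\alpha$ and range $C/\alpha^2$, where $C$ is an absolute constant. Hop distances grow by a factor that depends only on $\alpha$. Both the range and the condition on the diameter are optimal up to the value of $C$. We also prove that arbitrarily narrow antennas of bounded range suffice for networks of large extent in every fixed dimension.

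The proofs rest on a geometric lemma about connected point sets: any long chord can be carried to any other by a sequence of small turns about endpoints. In the plane this can be done using each point a bounded number of times, however small the turns have to be.
\end{abstract}

\section{Antennas, Ranges, and Lighthouses}

Suppose that you run a connected wireless network in which every station reaches everything within distance $1$. You would like to give each station a single narrow beam instead, of angle $\alpha$, aimed once and for all. Two stations will then be able to talk only if each lies in the beam of the other. A narrow beam carries farther, so you are willing to increase the range, but by a factor that does not grow with the network. Can you keep the network connected? Can you also keep former neighbors a few hops apart?

For unlimited range, Carmi, Katz, Lotker, and Ros\'en~\cite{CKLR} proved that $\alpha=\frac{\pi}{3}$ always suffices (see also~\cite{AHH}). Ackerman, Gelander, and Pinchasi~\cite{AGP} gave a short proof that yields a graph of diameter at most $4$. The questions above were taken up by Aschner, Katz, and Morgenstern~\cite{AKM}, who obtained range $14\sqrt2$ and $8$ hops for $\alpha=\frac{\pi}{2}$. Better constants are known for $\alpha=\frac{2\pi}{3}$~\cite{AK,TAH}, and the problem of minimizing the range was studied in~\cite{DEM}. As we recall it, a paper of Tran and Huynh~\cite{TH} gives connectivity with constant range for $\alpha=\frac{\pi}{3}$. We could not consult that paper, and we claim no novelty for that statement.

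Below $\frac{\pi}{3}$ even the three vertices of an equilateral triangle cannot be connected, and we know of no earlier positive result for general networks. This contrasts with the \emph{directed} model, in which a link needs only one of the two beams. There every $\alpha>0$ works with bounded range~\cite{CKKKW}, and even with a bounded increase in hop distance~\cite{BCD}. With two-way links, arbitrarily small angles were obtained for random point sets and unlimited range by Dumitrescu, Pach, and T\'oth~\cite{DPT}.

We show that the threshold $\frac{\pi}{3}$ disappears as soon as the network is wide enough, and we determine the range that is needed.

Let us fix the terminology. An antenna of \emph{angle} $\alpha$ and \emph{range} $r$ at a point $p$, directed along a unit vector $u$, \emph{covers} a point $q\ne p$ if $|pq|\le r$ and the angle between $q-p$ and $u$ is at most $\alpha/2$. Given one antenna at each point of a finite set $P$, the \emph{wedge graph} joins two points if each covers the other. Two points are \emph{adjacent} if their distance is at most $1$. Paths, components and connectivity of a \emph{point set} always refer to this adjacency, and its diameter is the Euclidean one. The wedge graph has \emph{stretch} at most $s$ if it joins any two adjacent points by at most $s$ edges.

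\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<\alpha\le\pi$ and let $P$ be a connected set of $n$ points in the plane of diameter at least $C/\alpha^2$. Then antennas of angle $\alpha$ and range $C/\alpha^2$ at the points of $P$ can be directed so that the wedge graph is connected and has stretch at most $C/\alpha^3$. For fixed $\alpha$ the directions can be found in $O(n\log n)$ time.
\end{theorem}

A beam of angle $\alpha$ already has width about $1$ at distance $1/\alpha$, so one might expect range $O(1/\alpha)$ to be enough. It is not. The range and the diameter in Theorem~\ref{thm:main} are both of the right order.

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le\frac14$. For every integer $k\ge1$ there is a connected planar set of diameter between $k/2$ and $k$ on which every wedge graph of angle $\alpha$ and range $1/(16\alpha^2)$ is disconnected. In particular, taking $k=\lfloor 1/(16\alpha^2)\rfloor$, there is a connected set of diameter at least $1/(64\alpha^2)$ for which no range suffices.
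\end{theorem}

Every finite set becomes connected after scaling. Thus Theorem~\ref{thm:main} also refines the answer to the original question of~\cite{CKLR}.

\begin{corollary}
Let $P$ be a finite planar set of diameter $D>0$, and let $b$ be the length of the longest edge of its minimum spanning tree. Then $P$ has a connected wedge graph of angle $O(\sqrt{b/D})$, and this bound cannot be improved. Moreover, if $P$ has a connected wedge graph of angle $\alpha\le\pi$ and unlimited range, then it has one of angle $\alpha$ and range $Cb/\alpha^2$.
\end{corollary}

Indeed, scale so that $b=1$. For the first assertion take $\alpha=\sqrt{C/D}$, or $\alpha=\frac{\pi}{3}$ if this is smaller. The last set in Theorem~\ref{thm:lower} needs an angle larger than $\frac18\sqrt{b/D}$. For the second assertion, either Theorem~\ref{thm:main} applies or the range $C/\alpha^2$ exceeds $D$.

Our definitions make sense in $\RR^d$, where the beams are circular cones.

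\begin{theorem}\label{thm:space}
For every $d\ge2$ there is a constant $C_d$ such that, for all $0<\alpha\le\pi$, every finite connected set in $\RR^d$ of diameter at least $C_d/\alpha^{d+1}$ has a connected wedge graph of angle $\alpha$, range $C_d/\alpha^{d+1}$, and stretch at most $C_d/\alpha^{d-1}$.
\end{theorem}

The constructions in~\cite{AK,AKM} use small groups of antennas that are connected among themselves and together cover the whole plane. For $\alpha<\frac{\pi}{2}$ such groups need not exist~\cite{AKM}. We replace them by the ``Lighthouse Lemma''. Think of two lighthouses standing far apart. Each can follow a ship by turning its beam slowly, except in a small blind zone around its own foot. Seen from the other lighthouse, however, that whole zone fits inside one beam. Between them, the two can therefore follow a ship to any destination.

To make this precise, fix $0<\eps\le\frac13$ and put
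\[
L=24/\eps,\qquad R=L/\eps .
\]
A \emph{chord} of a set $W$ is an unordered pair of points of $W$ at distance at least $1/\eps$. Two chords $xy$ and $xz$ are \emph{close} if $\measuredangle yxz\le3\eps$, where $y=z$ is allowed. In this case we also say that the chord $xy$ \emph{sees} the point $z$ \emph{from} $x$. A \emph{chain} is a sequence of chords in which consecutive chords are close. A family of chords is \emph{linked} if any two of its members are joined by a chain within the family. A family \emph{sees} a point if one of its members does.

\begin{lemma}[Lighthouse Lemma]\label{lem:light}
Let $W$ be a finite connected set in $\RR^d$, and let $e,e'$ be chords of $W$ of length at least $2R$. Then there is a linked family of $O(\eps^{1-d})$ chords of $W$ that contains $e$ and $e'$ and sees every point of $W$. If $d=2$, the family can be chosen so that, in addition, no point is an endpoint of more than $200$ of its chords.
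\end{lemma}

Here and below, implied constants depend only on $d$. The bound $200$ does not depend on $\eps$, and this is what gives the optimal range in Theorem~\ref{thm:main}.

In Section~\ref{sec:main} we deduce Theorems~\ref{thm:main} and~\ref{thm:space} from the lemma. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and the lemma itself in Section~\ref{sec:light}. We will often use the fact that for vectors $a,a'$ with $|a-a'|<|a|$,
\begin{equation}\label{eq:angle}
\measuredangle(a,a')\le\arcsin\frac{|a-a'|}{|a|}\le\frac{2|a-a'|}{|a|}.
\end{equation}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:space} using Lemma~\ref{lem:light}}\label{sec:main}

Set $\eps=\alpha/12$. As in~\cite{AKM,BCD}, we pool nearby antennas, build a backbone from some of them, and aim the rest at the backbone.

Let $K$ be a positive integer, to be chosen later, and let $P$ be a connected set of diameter at least $45KR$. Choose a maximal subset $S\subset P$ whose pairwise distances exceed $2K$, and call its elements \emph{sites}. Every $p\in P$ is within distance $2K$ of a nearest site $s(p)$. If $p,p'$ are adjacent, then $|s(p)s(p')|\le4K+1\le5K$. Since $P$ is connected and has more than $K$ points, the ball of radius $K$ about a site contains at least $K$ points of $P$. These balls are disjoint.

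Now shrink everything by the factor $5K$. In the new units the following hold.
\begin{itemize}
\item $S$ is connected, its diameter exceeds $8R$, and its pairwise distances exceed $\frac25$.
\item Every $p\in P$ is within $\frac25$ of $s(p)$. If $p,p'$ were originally adjacent, then $s(p),s(p')$ are equal or adjacent.
\item Every site $x$ owns $K$ points $p\in P$ with $|px|\le\frac15$ and $s(p)=x$.
\end{itemize}

\begin{claim}\label{cl:realize}
Let $F$ be a family of chords of $S$, each of length at most $12R$, such that:
\begin{enumerate}
\item[(a)] for every site $x$ there are $K$ unit vectors such that, for each $xy\in F$, the vector $y-x$ is within angle $\eps$ of one of them;
\item[(b)] every site $z$ is seen by a chord $e(z)\in F$, from an endpoint at distance at most $12R$ from $z$;
\item[(c)] chains in $F$ of at most $h$ steps join $e(z)$ to every chord of $F$ with endpoint $z$, and to $e(z')$ for every site $z'$ adjacent to $z$.
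\end{enumerate}
Then, in the original units, $P$ has a connected wedge graph of angle $\alpha$, range $65KR$, and stretch at most $6h+3$.
\end{claim}

\begin{proof}
In the new units the range is $13R$. Assign the $K$ vectors in (a) to the $K$ points owned by $x$. For each $xy\in F$ let $u(x,y)$ be one of these points whose vector is within angle $\eps$ of $y-x$. Call the points $u(x,y)$ \emph{hubs}, and direct each hub along its vector. Thus the chord $xy$ has two hubs, $u(x,y)$ and $u(y,x)$.

Suppose that $xy\in F$ sees a site $z$ from $x$, and that $|xz|\le12R$. Then $u=u(x,y)$ covers every point $p$ within $\frac25$ of $z$. Indeed, $p-u$ differs from $z-x$ by a vector of length less than $1$, and $|xz|\ge1/\eps$. By~\eqref{eq:angle}, the angle between $p-u$ and the axis of the antenna at $u$ is at most $2\eps+3\eps+\eps=\alpha/2$.

A chord sees each of its endpoints from the other, so its two hubs are joined in the wedge graph. For the same reason, if $xy,xz\in F$ are close then $u(x,y)$ is joined to $u(z,x)$. Hence, if two chords are joined by a chain of $k$ steps in $F$, their hubs are at most $2k+1$ edges apart.

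If $p$ is not a hub, then by (b) a hub of $e(s(p))$ covers $p$, and we aim $p$ at this hub. If $p$ is a hub, then it belongs to a chord with endpoint $s(p)$. In both cases $p$ is at most one edge away from a hub of a chord that is at most $h$ steps from $e(s(p))$. By (c), two originally adjacent points are therefore at most $(2\cdot3h+1)+2$ edges apart. Since $P$ is connected, so is the wedge graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Choose $K=O(\eps^{1-d})$ so that some $K$ unit vectors come within angle $\eps$ of every direction. Then (a) holds for every family of chords.

For each site $z$ follow a path in $S$ from $z$ until it first reaches a site $z^*$ with $|zz^*|\ge2R$. Denote this path by $T_z$, and put $e(z)=z^*z$. Call an ordered pair $(z,z')$ of possibly equal sites \emph{near} if a path in $S$ joins them inside the ball of radius $2R+1$ about $z$. For each near pair let $W_{zz'}$ be the union of such a path with $T_z$ and $T_{z'}$. This set is connected and has diameter less than $12R$. Apply Lemma~\ref{lem:light} to $W_{zz'}$, $e(z)$ and $e(z')$, and let $F$ be the union of all the resulting families $F_{zz'}$.

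Condition (b) holds because $e(z)$ sees $z$ from $z^*$. For (c), note that adjacent sites form a near pair. Also, if $x$ is an endpoint of a chord $f\in F_{zz'}$, then $(z,x)$ or $(z',x)$ is near. So $f$ is joined to $e(x)$ within $F_{zz'}\cup F_{zx}$ or within $F_{zz'}\cup F_{z'x}$. Thus (c) holds with $h=O(\eps^{1-d})$. Since $KR=O(\eps^{-d-1})$, Claim~\ref{cl:realize} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now $K$ has to be an absolute constant, so each site may take part in only a bounded number of applications of the lemma. The implied constants in this proof do not depend on $K$.

For a site $z$ let $c(z)$ be a nearest point of the lattice $R\mathbb{Z}^2$, so that $|zc(z)|\le R/\sqrt2$. Let $\Gamma(z)$ be the component containing $z$ of the set of sites within distance $4R$ of $c(z)$. Define $\Delta(z)$ in the same way with $6R$ in place of $4R$. Call the sets $\Gamma(z)$ \emph{pieces} and the sets $\Delta(z)$ \emph{regions}, counting equal sets once. We need three observations.

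First, every site lies in $O(1)$ pieces and $O(1)$ regions, since each nearby lattice point contributes at most one of each. Second, if $z,z'$ are equal or adjacent, then $|c(z)c(z')|\le\sqrt2R+1\le2R$, and hence
\begin{equation}\label{eq:nest}
\Gamma(z)\cup\Gamma(z')\subset\Delta(z).
\end{equation}
Third, $S$ is connected and does not fit in a disk of radius $4R$. So $\Gamma(z)$ contains a site at distance more than $4R-1$ from $c(z)$, and thus more than $2R$ from $z$. We may therefore fix in every piece $\Gamma$ a chord $b(\Gamma)$ of length at least $2R$. It also follows that every piece has at least $2R$ sites.

Consider a region $\Delta$. Take a spanning tree of its adjacency graph, and a closed walk that traverses each edge of this tree twice. The sites are $\frac25$-separated, so degrees are bounded and the walk visits each site $O(1)$ times. Let $\Gamma_1,\dots,\Gamma_N$ be the pieces contained in $\Delta$, ordered by the times $t_1\le\dots\le t_N$ at which the walk first meets them. Put $\Gamma_{N+1}=\Gamma_N$ and $t_{N+1}=t_N$. For $1\le i\le N$ let $W_i$ consist of $\Gamma_i$, $\Gamma_{i+1}$, and the sites visited during $[t_i,t_{i+1}]$. This set is connected. Apply the planar form of Lemma~\ref{lem:light} to $W_i$, $b(\Gamma_i)$ and $b(\Gamma_{i+1})$, and let $F_\Delta$ be the union of the $N$ resulting families. Then $F_\Delta$ is a linked family of chords of $\Delta$. It contains every $b(\Gamma_i)$ and sees every site of every $\Gamma_i$.

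Let $F$ be the union of the families $F_\Delta$. Regions have diameter at most $12R$, so the chords of $F$ are short enough for Claim~\ref{cl:realize}. We check its three conditions.

(a) Within one region, only $O(1)$ of the times $t_i$ can have any given value, because the corresponding pieces share a site. Hence each time belongs to $O(1)$ of the intervals $[t_i,t_{i+1}]$, and each site belongs to $O(1)$ of the sets $W_i$. A site lies in $O(1)$ regions, so the number of chords of $F$ ending at it is at most an absolute constant. We take $K$ to be this constant.

(b) Let $e(z)$ be a chord of $F_{\Delta(z)}$ that sees $z$.

(c) Fix a site $z$, and let $F^z$ consist of the chords of $F$ that lie in the disk of radius $20R$ about $z$. By~\eqref{eq:nest}, if $w,w'$ are adjacent sites, then $F_{\Delta(w)}$ and $F_{\Delta(w')}$ share the chord $b(\Gamma(w'))$. Also, $\Delta(w)$ lies within distance $7R$ of $w$. In particular, for $z'$ adjacent to $z$, a chain in $F^z$ joins $e(z)$ to $e(z')$.

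Next let $f\in F_\Delta$ have the endpoint $z$, and write $\Delta=\Delta(w)$. Choose a path $w=w_0,\dots,w_k=z$ in $\Delta$. It stays within distance $12R$ of $z$. The linked families $F_{\Delta(w_0)},\dots,F_{\Delta(w_k)}$ are therefore contained in $F^z$, and consecutive ones intersect. So a chain in $F^z$ joins $f$ to $e(z)$.

A shortest chain repeats no chord, so it remains to bound $|F^z|$. Every set $W_i$ that contributes to $F^z$ lies in the disk of radius $32R$ about $z$. This disk contains $O(R^2)$ sites. Each piece has at least $2R$ sites and each site lies in $O(1)$ pieces, so the disk contains $O(R)$ pieces. A piece serves as $\Gamma_i$ in $O(1)$ regions. Thus $O(R)$ applications of the lemma contribute to $F^z$, and (c) holds with $h=O(R/\eps)=O(\alpha^{-3})$.

Since $KR=O(\alpha^{-2})$, Claim~\ref{cl:realize} gives the required wedge graph.

Finally, let $\alpha$ be fixed. The sites can be chosen greedily, and the map $s$ computed, in $O(n\log n)$ time by keeping the nonempty cells of a grid in a search tree. There are $O(n)$ regions, each with a bounded number of sites, and each is then processed in constant time.
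\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The example is a hairpin. Put $H=1/(4\alpha)$ and $r=1/(16\alpha^2)$. Let $P$ consist of the origin, the \emph{lower} points $(j/2,0)$, and the \emph{upper} points $(j/2,\min\{j/2,H\})$, for $j=1,\dots,k$. This set is connected, and its diameter is between $k/2$ and $k$. Suppose that it has a connected wedge graph of angle $\alpha$ and range $r$. Any two edges with a common vertex form an angle of at most $\alpha$. Note that $\arctan(2\alpha)>\alpha$.

A nonvertical edge has horizontal extent at least $\frac12$ and vertical extent at most $H$. It therefore makes an angle of at least $\arctan\frac{1}{2H}=\arctan(2\alpha)$ with the vertical. So a vertical edge would form a component by itself, and there are no vertical edges. It also follows that no vertex has neighbors both on its left and on its right.

Color an edge red if its right endpoint is upper, and blue if its right endpoint is lower. We claim that a red edge and a blue edge cannot share a vertex. Such a vertex $p=(s,t)$ would be the left endpoint of both. The blue edge then has slope at most $0$, and the red edge has slope at least $0$.

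\medskip
\noindent{\bf Case 1:} $t\ge H/2$. The blue edge has slope at most $-H/(2r)=-2\alpha$.

\medskip
\noindent{\bf Case 2:} $t<H/2$. If the red edge ends at height $H$, its slope is at least $H/(2r)=2\alpha$. Otherwise it ends at a point $(s',s')$, and since $t\le s$ its slope is at least $1\ge2\alpha$.

\medskip
In both cases the two edges form an angle of at least $\arctan(2\alpha)$, which proves the claim. The graph is connected, so all its edges have the same color. But every edge at the rightmost upper point is red, and every edge at the rightmost lower point is blue. This is a contradiction. \qed

\section{Proof of the ``Lighthouse Lemma''}\label{sec:light}

Let $x,y\in W$ satisfy $|xy|\ge R$. Let $Z(y;x)$ be the set of points $z\in W$ that can be reached by a path in $W$ that starts at distance less than $L$ from $x$ and has all its vertices at distance at least $L$ from $y$. These are the destinations to which the lighthouse at $y$ can follow a ship. Note that $x\in Z(y;x)$. By~\eqref{eq:angle},
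\begin{equation}\label{eq:blind}
|xv|<L\quad\Longrightarrow\quad\measuredangle xyv\le 2L/R=2\eps .
\end{equation}

\begin{claim}\label{cl:one}
For every $z\in Z(y;x)$ there is a linked family of $O(\eps^{1-d})$ chords of $W$ that contains $yx$ and $yz$ and sees all of $Z(y;x)$. If $d=2$, it can be chosen so that, in addition, no point is an endpoint of more than $25$ of its chords.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:light} from Claim~\ref{cl:one}]
Let $|xy|\ge R$ and $z\in W$. Follow a path from $z$ to $x$, and stop at the first vertex whose distance from $x$ or from $y$ is less than $L$. As $R\ge2L$, the part traversed keeps distance at least $L$ from the other one of the two points. Hence $W=Z(y;x)\cup Z(x;y)$. Applying the claim once to each of these two sets, we obtain a linked family $F(xy,z)$ that sees all of $W$, contains $xy$, and contains at least one of $xz$ and $yz$.

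Next consider two chords $xy$ and $xy'$ of length at least $R$. The family $F(xy,y')$ contains $xy$, and also $xy'$ or $yy'$. The family $F(xy',y)$ contains $xy'$, and also $xy$ or $yy'$. In every case the two families have a chord in common. Their union is therefore a linked family containing both $xy$ and $xy'$.

Finally let $e=xy$ and $e'=x'y'$ have length at least $2R$. The point $x'$ is at distance at least $R$ from $x$ or from $y$, say from $x$. Apply the previous paragraph to the pair $xy,xx'$ and to the pair $x'x,x'y'$, and take the union. We have used the claim eight times, which gives the stated bounds.
\end{proof}

We prove Claim~\ref{cl:one} in two ways. The first works in every dimension, but all its chords end at $y$. The second is planar and gives the bound $25$. Write $Z=Z(y;x)$.

\begin{proof}[Proof I]
Choose a maximal set $Z_0\subset Z$ whose directions from $y$ are pairwise more than $\eps$ apart. Then $|Z_0|=O(\eps^{1-d})$, and each $v\in Z$ has a representative $\bar v\in Z_0$ with $\measuredangle vy\bar v\le\eps$. Take the chords $yx$, $yz$, and $yv$ for $v\in Z_0$. They see all of $Z$, and $yz$ is close to $y\bar z$.

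If $v,w\in Z$ are adjacent, then $\measuredangle vyw\le2/L\le\eps$, so $y\bar v$ and $y\bar w$ are close. If $|xv|<L$, then $y\bar v$ is close to $yx$ by~\eqref{eq:blind}. Every point of $Z$ is joined within $Z$ to a point $v$ with $|xv|<L$, so the family is linked.
\end{proof}

In the plane we let the lighthouse take one step for each turn of its beam. It walks away from $y$ and then retraces its steps. The beam turns fast enough to outweigh the change of viewpoint, so it keeps falling on new points.

\begin{claim}\label{cl:sweep}
Let $d=2$, let $y\in W$, and let $\gamma$ be a path in $W$ from $z$ to $z'$ whose vertices are at distance at least $L$ from $y$. Suppose that, as a point runs along the polygonal curve $\gamma$, its direction from $y$ varies continuously from $\theta$ to $\theta+\varphi$. Then there is a chain of $O(1/\eps)$ chords of $W$ from $yz$ to $yz'$ such that:
\begin{enumerate}
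\item[(i)] no point is an endpoint of more than $8$ of its chords;
\item[(ii)] it sees every $v\in W$ with $|yv|\ge L$ whose direction from $y$ is congruent modulo $2\pi$ to a number between $\theta$ and $\theta+\varphi$.
\end{enumerate}
\end{claim}

\begin{proof}
By reflection we may assume $\varphi\ge0$. If $\varphi\le2\eps$, the chain $yz,yz'$ will do. Otherwise put $\psi=\varphi$ if $\varphi<4\pi$, and let $\psi\in[2\pi,4\pi)$ be congruent to $\varphi$ modulo $2\pi$ if $\varphi\ge4\pi$. Let $\gamma'$ be an initial part of the curve $\gamma$ along which the direction varies from $\theta$ to $\theta+\psi$. Set
\[
m=2\Big\lfloor\frac{\psi}{2\eps}\Big\rfloor,\qquad \delta=\frac{\psi}{m},\qquad \theta_j=\theta+j\delta\quad(0\le j\le m).
\]
Then $\eps\le\delta\le2\eps$ and $m/2<7/\eps$.

A path in $W$ from $y$ to $z$ has at least $L$ edges. So there is a path $y=w_0,w_1,\dots,w_{m/2}$ of distinct points of $W$. Put $y_j=w_{\min\{j,m-j\}}$, so that $y_0=y_m=y$. Call a point $q$ of the plane \emph{remote} if $|yq|\ge L-\frac12$. Every point of the curve $\gamma$ is remote. A remote point is at distance at least $16/\eps$ from every $y_j$. By~\eqref{eq:angle}, the direction from $y_j$ to a remote point $q$ changes by at most $\eps/8$ if we change $j$ by $1$, or if we move $q$ by at most $1$.

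Fix $0<j<m$ and let $q$ run along $\gamma'$. The direction of $q$ from $y_j$ has a continuous determination that stays within $\min\{j,m-j\}\,\eps/8$ of its direction from $y$. This determination starts at a value at most $\theta+j\eps/8\le\theta_j$, and ends at a value at least $\theta+\psi-(m-j)\eps/8\ge\theta_j$. So some point of $\gamma'$ has direction exactly $\theta_j$ from $y_j$. Let $z_j$ be a vertex of $\gamma$ within distance $\frac12$ of that point. Put also $z_0=z$ and $z_m=z'$. Then for all $0\le j\le m$,
\begin{equation}\label{eq:dir}
\text{the direction from $y_j$ to $z_j$ is within $\eps/8$ of $\theta_j$, modulo $2\pi$.}
\end{equation}

Consider the sequence of chords
\[
y_0z_0,\ y_1z_0,\ y_1z_1,\ y_2z_1,\ \dots,\ y_mz_{m-1},\ y_mz_m .
\]
We have $\measuredangle y_jz_jy_{j+1}\le\eps/8$, and by~\eqref{eq:dir} we have $\measuredangle z_jy_{j+1}z_{j+1}\le\delta+3\eps/8<3\eps$. So this is a chain of $2m+1$ chords from $yz$ to $yz'$.

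To prove (i), suppose that $z_j=z_k$ with $0<\theta_k-\theta_j\le\pi$. The directions from $y_j$ and from $y_k$ to this point differ by at most $(k-j)\eps/8$. Hence~\eqref{eq:dir} gives
\[
(k-j)\eps\le\theta_k-\theta_j\le(k-j+2)\eps/8,
\]
which is impossible. Since $\psi<4\pi$, a point therefore equals $z_j$ for at most four indices $j$. A point equals $y_j$ for at most two indices, and no point is of both kinds. Each such occurrence accounts for at most two chords.

To prove (ii), note that $v$ is remote and that its direction from $y$ has a value $\beta\in[\theta,\theta+\psi]$. Its directions from the points $y_j$ have values $\beta_j$ with $\beta_0=\beta_m=\beta$ and $|\beta_{j+1}-\beta_j|\le\eps/8$. The sequence $\beta_j-\theta_j$ starts nonnegative, ends nonpositive, and changes by at most $2\eps+\eps/8$ at each step. So $|\beta_j-\theta_j|\le2\eps$ for some $j$. By~\eqref{eq:dir}, the chord $y_jz_j$ sees $v$.
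\end{proof}

\begin{proof}[Proof II of Claim~\ref{cl:one}, for $d=2$]
Measure directions from $y$, with $x$ in direction $0$. For each $v\in Z$ fix a path $\gamma_v$ ending at $v$, as in the definition of $Z$. By~\eqref{eq:blind}, the direction of its first vertex has a value in $[-2\eps,2\eps]$. Continue this value along $\gamma_v$, and let $a(v)$ be the value reached at $v$. Let $v^+$ maximize $a$ on $Z$, and let $v^-$ minimize it.

Take the chord $yx$ together with the three chains that Claim~\ref{cl:sweep} gives for $\gamma_z$, $\gamma_{v^+}$ and $\gamma_{v^-}$. Each chain begins with a chord close to $yx$, so this family is linked. It contains $yz$, it has $O(1/\eps)$ chords, and no point is an endpoint of more than $3\cdot8+1$ of them.

Let $v\in Z$. If $|a(v)|\le2\eps$, then $yx$ sees $v$. If $a(v)>2\eps$, then $a(v)$ lies between the initial and final directions of $\gamma_{v^+}$, so the chain of $\gamma_{v^+}$ sees $v$. Likewise, if $a(v)<-2\eps$, the chain of $\gamma_{v^-}$ sees $v$.
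\end{proof}

\paragraph{Remarks.}
For $\alpha=\frac{\pi}{3}$ the condition on the diameter can be dropped: every connected planar set has a wedge graph of constant range and constant stretch. For sets of small diameter we use the theorem of~\cite{AGP} that a planar set in general position has a wedge graph of angle $\frac{\pi}{3}$, unlimited range, and graph diameter at most $4$. Wedges are closed, so this extends to all finite sets by taking a limit of perturbations.

In $\RR^d$, the angle $\arccos(1/d)$ and a range depending only on $d$ give a connected wedge graph on every connected set. By Theorem~\ref{thm:space}, it is enough to show this for unlimited range. Take a \emph{longest} spanning tree. If $pq$ and $pq'$ are two of its edges, then $|qq'|\le\min\{|pq|,|pq'|\}$, since otherwise an exchange would lengthen the tree. Hence $\measuredangle qpq'\le\frac{\pi}{3}$, and the unit vectors $v_i$ along the edges at $p$ have pairwise inner products at least $\frac12$. We finish as in the proof of Jung's theorem. The point $w$ of their convex hull nearest to the origin is nonzero, so it is a convex combination $\sum\lambda_iv_i$ of at most $d$ of them. Thus $|w|^2\ge\frac12+\frac12\sum\lambda_i^2\ge\frac{d+1}{2d}$. Since $\langle w,v_i\rangle\ge|w|^2$ for all $i$, the edges at $p$ lie in a cone with axis $w$ and angle $2\arccos|w|\le\arccos(1/d)$. For $d=2$ this is another proof of the theorem of~\cite{CKLR}.

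Our constants are large, and we have not tried to reduce them. We do not know the best dependence of the stretch on $\alpha$. For $d\ge3$, Theorems~\ref{thm:lower} and~\ref{thm:space} place the optimal range between $\Omega(\alpha^{-2})$ and $O(\alpha^{-d-1})$, and its true order remains open.

\begin{thebibliography}{99}

\bibitem{AGP} E.~Ackerman, T.~Gelander, and R.~Pinchasi, Ice-creams and wedge graphs, \emph{Comput. Geom.} 46 (2013), 213--218.

\bibitem{AHH} O.~Aichholzer, T.~Hackl, M.~Hoffmann, C.~Huemer, A.~P\'or, F.~Santos, B.~Speckmann, and B.~Vogtenhuber, Maximizing maximal angles for plane straight-line graphs, \emph{Comput. Geom.} 46 (2013), 17--28.

\bibitem{AK} R.~Aschner and M.~J.~Katz, Bounded-angle spanning tree: modeling networks with angular constraints, \emph{Algorithmica} 77 (2017), 349--373.

\bibitem{AKM} R.~Aschner, M.~J.~Katz, and G.~Morgenstern, Symmetric connectivity with directional antennas, \emph{Comput. Geom.} 46 (2013); arXiv:1108.0492.

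\bibitem{BCD} P.~Bose, P.~Carmi, M.~Damian, R.~Flatland, M.~J.~Katz, and A.~Maheshwari, Switching to directional antennas with constant increase in radius and hop distance, \emph{Algorithmica} 69 (2014).

\bibitem{CKKKW} I.~Caragiannis, C.~Kaklamanis, E.~Kranakis, D.~Krizanc, and A.~Wiese, Communication in wireless networks with directional antennas, \emph{Proc. SPAA}, 2008.

\bibitem{CKLR} P.~Carmi, M.~J.~Katz, Z.~Lotker, and A.~Ros\'en, Connectivity guarantees for wireless networks with directional antennas, \emph{Comput. Geom.} 44 (2011), 477--485.

\bibitem{DEM} S.~Dobrev, M.~Eftekhari, F.~MacQuarrie, J.~Ma\v{n}uch, O.~Morales-Ponce, L.~Narayanan, J.~Opatrny, and L.~Stacho, Connectivity with directional antennas in the symmetric communication model, \emph{Comput. Geom.} 55 (2016).

\bibitem{DPT} A.~Dumitrescu, J.~Pach, and G.~T\'oth, Drawing Hamiltonian cycles with no large angles, \emph{Electron. J. Combin.} 19 (2012).

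\bibitem{TAH} T.~Tran, M.~K.~An, and D.~T.~Huynh, Establishing symmetric connectivity in directional wireless sensor networks equipped with $2\pi/3$ antennas, \emph{J. Comb. Optim.} 34 (2017), 1029--1051.

\bibitem{TH} T.~Tran and D.~T.~Huynh, Symmetric connectivity in wireless sensor networks with $\pi/3$ directional antennas, conference paper (cited from memory).

\end{thebibliography}

\end{document}
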